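\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf DOUBLE SCALING VIOLATIONS AT ALL TWISTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3in}

\begin{abstract}
We study the violations of double asymptotic scaling due to gluon operators of
arbitrary twist. We show that the accepted small $x$ evolution equation at
twist four omits double logarithms associated with colour flux, and we solve
the complete equation exactly. At twist $n\gg N_c$ we prove that the anomalous
dimension grows as $n^3$, rather than as $n^2$ or $n^4$ as previously
estimated, and we determine its coefficient to within a factor $3/2$. For many
colours the picture of independent ladders ends in a sharp transition at $n$ of
order $N_c$.
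\end{abstract}
\vfill
\end{titlepage}

The rise of the structure function $F_2$ at small $x$ and large $Q^2$ is
described to a first approximation by double asymptotic
scaling~\cite{DGPTWZ,das}: $\ln F_2\simeq2\gamma\sigma$, where
$\sigma=\sqrt{\ln(x_0/x)\ln(t/t_0)}$, $t=\ln(Q^2/\Lambda^2)$,
$\gamma^2=4N_c/\beta_0$ and $\beta_0=(11N_c-2n_f)/3$. Forte and
Ball~\cite{dsv} found that two loop evolution accounts for the violations of
this law in the 1994 H1 data. They needed neither higher logarithms of $1/x$
nor a power correction $1+C_{HT}/Q^2$, with $C_{HT}$ taken to be constant.
Leading twist evolution is now known to four loops~\cite{four} and in resummed
form~\cite{bfs}, and the final HERA data have been read as evidence both for
small $x$ resummation~\cite{nnpdf} and for higher twists~\cite{ht}. At higher
twist, however, even the analogue of the leading slope $2\gamma$ has remained
unsettled. This is the problem we address.

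The operators of even twist $n$ which rise fastest at small $x$ are built from
$n$ gluons. Near $\omega=0$, where $\omega$ is conjugate to $\ln(1/x)$, their
leading anomalous dimension and the associated term in $F_2$ have the form
\begin{equation}
\gamma_n(\omega)=\frac{\alpha_sN_c}{\pi\omega}\,\lambda_n,\qquad
F_2^{(n)}\sim Q^{2-n}\exp\big(2\gamma\sigma\sqrt{\lambda_n}\big).
\label{eq:gen}
\end{equation}
Ordinary double scaling is the case $\lambda_2=1$, and $n/2$ independent
ladders~\cite{glr} give $\lambda_n=n^2/4$. Bartels~\cite{bartels} and Levin,
Ryskin and Shuvaev~\cite{lrs} discovered that two ladders bind, so that
$\lambda_4=4(1+\delta)$ with $\delta=O(N_c^{-4})$. The equations of
refs.~\cite{bartels,bb} give $\delta=0.00955$ for $N_c=3$. Treating the ladders
as pomerons with a pairwise attraction, Laenen, Levin and Shuvaev~\cite{lls}
then obtained
\begin{equation}
\lambda_n\simeq\frac{n^2}{4}\Big[1+\frac{\delta}{12}(n^2-4)\Big].
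\label{eq:lls}
\end{equation}
Single trace states of up to six gluons have also been studied at $N_c=\infty$,
using integrability~\cite{kkm}.

We will first derive the complete double logarithmic equation for $n$ gluons at
finite $N_c$. For $n=4$ we solve it in closed form, and find for $N_c=3$
\begin{equation}
\lambda_4=4.0370,\qquad\delta=0.00926.
\label{eq:four}
\end{equation}
We then prove, for all even $n$ and all $N_c\ge2$, that
\begin{align}
\frac{n^2}{4}\le\lambda_n&\le\frac{n^2}{4}\Big(1+\frac{n-2}{2N_c}\Big),
\label{eq:all}\\
\lambda_n&\le\frac{n^2}{4}\Big(1+\frac{3}{4N_c}\Big)
&&\text{if } n\le N_c/16,\label{eq:low}\\
\lambda_n&\ge1.12\,\frac{n^2}{4}&&\text{if } n>32N_c.\label{eq:high}
\end{align}
As $n/N_c\to\infty$, uniformly in $N_c$, we have moreover
\begin{equation}
\frac1{36}-o(1)\le\frac{N_c\lambda_n}{n^3}\le\frac1{24}+o(1).
\label{eq:cubic}
\end{equation}
The physical input is the same as in refs.~\cite{bartels,bb,kkm}: the pole of
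$\gamma_n$ is read off from the leading collinear logarithms of the BKP
equation~\cite{bkp} for $n$ reggeized gluons. The double logarithmic limit is
always taken at fixed $n$ and $N_c$. No further approximation is made.

The BKP equation gives the evolution in $Y=\ln(x_0/x)$ of a colour singlet
correlator of $n$ gluon fields $W^a(q_i)$, with colour charges $T_i$. A pair
with transverse momenta $q_i,q_j$ turns into one with $k_i=q_i+l$, $k_j=q_j-l$
at the rate
\begin{equation}
-T_i\cdot T_j\,\frac{\alpha_s}{\pi^2}\,d^2l\;
\frac{q_i^2q_j^2+q_j^2\,l\cdot q_i-q_i^2\,l\cdot q_j-l^2\,q_i\cdot q_j}
{l^2k_i^2k_j^2}.
\label{eq:bkp}
\end{equation}
The numerator is one half of the familiar
$k_i^2q_j^2+k_j^2q_i^2-l^2(q_i+q_j)^2$. Each gluon also has the trajectory
$-(\alpha_sN_c/2\pi)\ln(q_i^2/l_{\min}^2)$, and the cutoff $l_{\min}$ cancels
in a singlet.

The twist $n$ operators are products of the transverse fields
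$E_\mu=\partial_\mu W$ at one point, with all momenta cut off at $Q$. We
therefore multiply (\ref{eq:bkp}) by $k_{i\mu}k_{j\nu}$ and average over the
direction of $l$. For $|q_i|\le|q_j|$ there are three logarithmic regions:
\begin{equation}
-T_i\cdot T_j\,\frac{\alpha_s}{2\pi}\frac{dl^2}{l^2}\times
\begin{cases}
\delta_{\mu\nu}\,q_i\cdot q_j,&|l|\gg|q_j|,\\
q_{i\mu}q_{j\nu},&|q_i|\ll|l|\ll|q_j|,\\
2q_{i\mu}q_{j\nu},&|l|\ll|q_i|.
\end{cases}
\label{eq:regions}
\end{equation}
They come from the fourth, second and first terms of the numerator
respectively. The remainder, including the neighbourhoods of $k_i=0$ and
$k_j=0$, integrates to $O(|q_i||q_j|)$ without a logarithm.

We label each gluon by
$\tau=\int_{Q_0^2}^{k^2}(\alpha_sN_c/\pi)\,d\ln k^2$, which includes the
running of the coupling in the way the renormalization group requires at one
loop. At $k^2=Q^2$ we have $Y\tau=\gamma^2\sigma^2$. Let $T_>(\tau)$ be the
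total charge of the gluons above $\tau$, and let $\Pi_{ij}$ project the vector
indices of a pair on $\delta_{\mu\nu}$. Combining the last line of
(\ref{eq:regions}) with the trajectories, we obtain three rules.
\begin{itemize}
\item[(a)] A pair jumps to a common $\tau>\max(\tau_i,\tau_j)$ at the rate
$-T_i\cdot T_j\,\Pi_{ij}\,d\tau/N_c$.
\item[(b)] One gluon jumps to $\tau>\tau_i$ at the rate
$-T_i\cdot T_>(\tau)\,d\tau/2N_c$.
\item[(c)] The state decays at the rate $\int d\tau\,T_>(\tau)^2/2N_c$.
\end{itemize}
Rule (c) is a Sudakov factor for the colour flux which joins gluons at
different scales, similar to that found in double parton
scattering~\cite{sudakov}. In a singlet
$-\sum_{\tau_i<\tau}T_i\cdot T_>=T_>^2$, so (b) and (c) cancel whenever the jump
has no effect on the subsequent evolution. For $n=2$ only (a) survives, but for
$n\ge4$ the cancellation is incomplete.

Like the full small $x$ evolution~\cite{langevin}, these rules have a Langevin
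form. Write the field cut off at $\tau$ as $E(\tau)=\int_{[0,\tau]}e$, and set
$[X,Z]^a=f^{abc}X^bZ^c$. Consider the It\^o equation
\begin{equation}
de_\mu(\tau)=[dB_{\mu\nu}(\tau),E_\nu(\tau)]
+\Big[\int_0^\tau d\tau'\,dB_{\nu\nu}(\tau'),e_\mu(\tau)\Big]
-\frac\tau2\,e_\mu(\tau)\,dY,
\label{eq:sde}
\end{equation}
where the components $dB^a_{\mu\nu}(\tau)$ are independent white noises with
covariance $\delta(\tau-\tau')\,dY/2N_c$.\footnote{Once integrated over $\tau$,
this is a linear equation for $E$ with bounded coefficients on
$L^2(0,\tau_{\max})$, so it has a unique solution with finite moments. We may
switch off the noise above $\tau_{\max}$, which leaves the solution below
unchanged. Our estimates do not depend on $\tau_{\max}$.}
In a product of fields, the contraction of the first term with itself gives
rule (a), and its contraction with the second gives (b). The contraction of the
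second with itself, added to the third term, gives (c).

For a soft boundary condition all gluons start at $\tau=0$, so that
$E(\tau)=E_0$ at $Y=0$. We take $E_0$ to be an isotropic Gaussian vector, and
write $|E|^2=E^a_\mu E^a_\mu$. Eq.~(\ref{eq:sde}) is invariant under opposite
rescalings of $Y$ and $\tau$, so $M_n=\vev{|E(\tau)|^n}$ depends only on
$Y\tau$. The exponent in (\ref{eq:gen}) is
\begin{equation}
\sqrt{\lambda_n}=\limsup_{Y\tau\to\infty}\frac{\ln M_n}{2\sqrt{Y\tau}}.
\label{eq:def}
\end{equation}
This is the largest exponent at twist $n$ for any soft input, because $E$ is
linear in $E_0$ and any product of $n$ components is bounded by $|E|^n$. Rule
(a) gives $M_2\propto I_0(2\sqrt{Y\tau})$, which is double scaling. The first
inequality in (\ref{eq:all}) then follows from $M_n\ge M_2^{n/2}$.

We now solve the case $n=4$, using a Faddeev decomposition as in
ref.~\cite{bartels}. After the first interaction the two hardest gluons always
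share a scale $\tau$. Let $\tau-s$ be the scale of the next hardest. The
evolution closes on $\tau$, $s$ and the identity of the hardest pair. Indeed,
the outcome of (a) depends on nothing else, and below $\tau-s$ rules (b) and
(c) cancel.

Take the transform $\int dY d\tau\,e^{-\lambda Y-\tau}$. Call $\Psi$ the
transform of the tensor $\vev{E(\tau)^{\otimes4}}$, and $\phi(s)$ that of the
states whose hardest pair is $(34)$. Put $\Phi(s)=\int_s^\infty\phi$. Rotation
and reflection invariance give $\Pi_{12}=\Pi_{34}=1$ on $\phi$, so by Bose
symmetry both pairs are in a symmetric colour representation $R$. In terms of
its Casimir $C_R$ define
\[
c=C_R/2N_c,\qquad h=-T_3\cdot T_4/N_c=1-c .
\]
For $R=1,8_S,27$ we have $c=0,\frac12,1+1/N_c$. When $N_c>3$ there is a fourth
channel, with $c=1-1/N_c$. In each channel
\begin{equation}
(\lambda+cs)\phi(s)=h\int_0^sds'\,e^{s'-s}\phi(s')+(h+c)\Phi(s)
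+he^{-s}\big(\Psi-\Phi(0)\big).
\label{eq:fad}
\end{equation}
The term $cs$ is rule (c). The first term on the right is a further jump of
$(34)$. The second describes jumps of the softer gluons into the gap, by (a) or
(b). The last is a jump of $(34)$ out of any other state, including the initial
one.

Applying $1+d/ds$ to (\ref{eq:fad}), and also setting $s=0$ in it, we get
\begin{equation}
(\lambda+cs)(\Phi''+\Phi')+2c\Phi'+\Phi=0,\qquad
-\lambda\Phi'(0)-c\Phi(0)=h\Psi .
\end{equation}
For large $\lambda$ the iteration of (\ref{eq:fad}) converges in the norm
$\int e^{s/2}|\phi|\,ds$, which selects the faster falling solution. For $c>0$
this is
\[
\Phi\propto e^{-s}\,U(a,2,s+\lambda/c),\qquad a=2-1/c,
\]
where $U$ is Tricomi's function. For $c=0$ it is $e^{-(1+\kappa)s/2}$, with
$\kappa=\sqrt{1-4/\lambda}$. Using
$zU'(a,2,z)=a(a-1)U(a+1,2,z)-aU(a,2,z)$, we find $\Phi(0)=g_R\Psi$ with
\begin{equation}
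g_1=\frac{1-\kappa}{2},\qquad
g_{R\ne1}=\frac{h}{\lambda-h+h\vartheta},\qquad
\vartheta=\frac{a\,U(a+1,2,\lambda/c)}{U(a,2,\lambda/c)}.
\label{eq:g}
\end{equation}
In the octet channel $a=0$, so that $g_8=1/(2\lambda-1)$.

The tensor $\Psi$ is the sum of the input $\Psi_0/\lambda$ and of $\Phi(0)$ over
the six pairs. Each of the three ways of pairing four gluons occurs twice, and
the normalized vector structures of different pairings have overlap $\frac12$.
In colour space the sum over pairings is $3{\cal S}$, where ${\cal S}$ projects
on totally symmetric tensors. In the orthonormal basis of channels the sum over
pairs therefore gives a factor $2[1+\frac12(3{\cal S}-1)]$, and
\[
\Psi=\Psi_0/\lambda+(1+3{\cal S})\,g\,\Psi .
\]
For Gaussian input $(\Psi_0)_R\propto(1+3{\cal S})_{R1}$, while $M_4$ is
proportional to the singlet component. Since
$(1+3{\cal S})^{-1}=1-\frac34{\cal S}$, the transform of $M_4$ is
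\begin{equation}
\widetilde M_4=\frac{M_4(0)}{\lambda\,(1+3{\cal S}_{11})}
\Big[\big(1-g-\tfrac34{\cal S}\big)^{-1}\Big]_{11}.
\label{eq:sol}
\end{equation}

For $N_c=3$ the only totally symmetric invariant of rank four is
$\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}
=10P_1+2P_8+2P_{27}$, where the $P_R$ are the projectors. Hence ${\cal S}$ has
rank one, with diagonal elements $\frac5{12},\frac2{15},\frac9{20}$, and
(\ref{eq:sol}) becomes
\begin{align}
\widetilde M_4&=\frac{4M_4(0)}{9\lambda}
\Big[\frac{2}{1+\kappa}+\frac{5}{(1+\kappa)^2(1-D)}\Big],\label{eq:su3}\\
D&=\frac54\,\frac{1-\kappa}{1+\kappa}+\frac{1}{5(\lambda-1)}
-\frac{27}{20(3\lambda+2-\vartheta)}.\nonumber
\end{align}
Here $\vartheta$ refers to the $27$, for which $a=5/4$ and
$z\equiv\lambda/c=3\lambda/4$. By the integral representation of $U$, it is the
mean of $r/(1+r)$ with weight $e^{-zr}[r/(1+r)]^{1/4}$ on $r>0$. In particular
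$0<\vartheta<1$.

Since $M_4$ is positive and increasing,\footnote{This follows from
eq.~(\ref{eq:mart}) below, which makes $|E|^n$ a submartingale.}
$\lambda_4$ is the rightmost real singularity of (\ref{eq:su3}). The last two
terms of $D$ have a negative sum for $\lambda\ge4$, so $D<1$ when
$\kappa\ge1/9$, that is when $\lambda\ge4.05$. On $4\le\lambda\le4.05$ the
first term has slope below $-2$ and the rest has slope below $0.1$, and
$D(4)>1$. There is thus exactly one pole to the right of the two ladder cut.
The recurrence relation for $U$ gives
\[
\vartheta=\cfrac{a}{z+2a-\cfrac{a(a+1)}{z+2a+2-
\cfrac{(a+1)(a+2)}{z+2a+4-\cdots}}}\;,
\]
so that $\vartheta=0.24495$ near the pole. Then $D(4.0370)=1.00007$ and
$D(4.0371)=0.99980$, which establishes (\ref{eq:four}).

If rules (b) and (c) are dropped, the same steps give
$g_R=\frac12(1-\sqrt{1-4h/\lambda})$ in every channel. The combination
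$2g_R/(1-2g_R)$ is then precisely the two ladder propagator in eq.~(2.26) of
ref.~\cite{bb}, and we recover $\delta=0.00955$. The omitted terms first appear
at third order, where they change $g_R$ by $-ch^2/\lambda^3$. They have little
effect on $\delta$, because the leading state consists mostly of singlet pairs,
but they remove the octet cut altogether.

The planar limit distinguishes clearly between the two equations. As
$N_c\to\infty$ the singlet channel decouples, $h\to0$ in the two largest
channels, and ${\cal S}_{88}\to\frac23$. The single trace pole therefore lies at
$g_8=\frac13$. This gives $\lambda=9/4$ without the flux terms and $\lambda=2$
with them. The latter is the twist four residue found from the Baxter equation
in ref.~\cite{kkm}.

For general $n$ we work directly with the Langevin equation. Singlets are
unaffected by a global colour rotation, so we may undo the rotation generated
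by $\int_0^{\tau_0}dB_{\nu\nu}$ along any prescribed line $\tau_0(Y)$. The
rotated noise is again white, and It\^o's formula gives
\begin{align}
de_\mu(\tau)={}&[dB_{\mu\nu},E_\nu]
+\Big[\int_{\tau_0}^\tau d\tau'\,dB_{\nu\nu}(\tau'),e_\mu\Big]\nonumber\\
&+\tfrac12\big\{\theta(\tau_0-\tau)E_\mu-|\tau-\tau_0|\,e_\mu\big\}\,dY .
\label{eq:frame}
\end{align}
The step function comes from contracting the rotation with the first term of
(\ref{eq:sde}), while the damping is the combination
$\frac12\tau+\frac12\tau_0-\min(\tau,\tau_0)$. For constant $\tau_0$ the drift
integrates to zero over $[0,\tau_0]$, leaving
\begin{equation}
dE_\mu(\tau_0)=\int_0^{\tau_0}d\tau\,[dB'_{\mu\nu}(\tau),E_\nu(\tau)],\qquad
B'_{\mu\nu}=B_{\mu\nu}-\delta_{\mu\nu}B_{\rho\rho}.
\label{eq:mart}
\end{equation}
The map $B\to B'$ is an isometry of $2\times2$ matrices, so $B'$ has the same
law as $B$.

We also need a bound on commutators. The eigenvalues $x_i$ of $X^at^a$ satisfy
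$(x_i-x_j)^2\le2\sum_kx_k^2=X^aX^a$, so the norm of $[X,\cdot\,]$ is at most
$|X|$. Applying this to the part of $Z$ orthogonal to $X$ gives
$|[X,Z]|^2\le|X|^2|Z|^2-(X\cdot Z)^2$. For fields with a vector index it
follows that
\begin{equation}
\sum_{\mu\nu}|[X_\mu,Z_\nu]|^2\le|X|^2|Z|^2-\tfrac12(X^a_\mu Z^a_\mu)^2 .
\label{eq:comm}
\end{equation}

The first upper bound is now immediate. By (\ref{eq:mart}), $|E(\tau)|^2$ has
drift $\int_0^\tau|E|^2$. By (\ref{eq:comm}), its variance per unit $Y$ is at
most $(2/N_c)|E(\tau)|^2\int_0^\tau|E|^2$. It\^o's formula and H\"older's
inequality then give
\begin{equation}
\partial_YM_n^{2/n}\le
A\,\Big\langle\Big(\int_0^\tau|E|^2\Big)^{n/2}\Big\rangle^{2/n}
\le A\int_0^\tau M_n^{2/n},
\label{eq:gron}
\end{equation}
with $A=1+(n-2)/2N_c$. Iteration bounds $M_n^{2/n}$ by a multiple of
$I_0(2\sqrt{AY\tau})$. Thus $\lambda_n\le An^2/4$, which completes
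(\ref{eq:all}).

To prove (\ref{eq:low}) we may assume $n\ge4$. We replace $|E|^2$ by a quantity
which also detects concentration of the field in a few colours. Represent the
fields by the matrices $\sqrt2E^a_\mu t^a$, write $X^2=X_\mu X_\mu$, so that
$\tr X^2=|X|^2$, and put
\[
H(X)^2=|X|^4+\tr(X^2)^2 .
\]
Consider the contribution of $Z=E(\tau')$ to the evolution (\ref{eq:mart}) of
$X=E(\tau)$, per unit $Y$ and $\tau'$, and let $y=\tr X^2Z^2$. For any matrix
$C$ the Fierz identity gives
\[
dX_\mu\,C\,dX_\rho=\frac{\delta_{\mu\rho}}{4N_c}
\big(Z^2\tr C+\tr Z^2C-2Z_\nu\tr Z_\nu C\big).
\]
In $\tr(X^2)^2$ the contractions of adjacent factors add up to
$\frac32(y+|X|^2|Z|^2/N_c)$, and those of opposite factors are not positive.
Since $\|[X_\mu,Z_\nu]\|\le2\|X_\mu Z_\nu\|$ in the Hilbert--Schmidt norm, the
drift of $|X|^4$ is at most $2|X|^2|Z|^2+4y/N_c$.

The gradient of $H^2$ is $4V_\mu$, with
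$V_\mu=|X|^2X_\mu+\frac12\{X^2,X_\mu\}$. The eigenvalues of $X^2$ are at most
$|X|^2$, so the variance of $H^2$ is bounded by
$(16/N_c)\sum\|V_\mu Z_\nu\|^2\le64|X|^4y/N_c$. The drift of $H(X)^{n/2}$ is
therefore at most
\begin{equation}
\frac n4H(X)^{n/2-2}\Big[\Big(2+\frac3{2N_c}\Big)|X|^2|Z|^2
+\Big(\frac32+\frac{8n-28}{N_c}\Big)y\Big].
\end{equation}
When $n\le N_c/16$ the coefficient of $y$ is less than $2$. By the Schwarz
inequality $|X|^2|Z|^2+y\le H(X)H(Z)$. Hence (\ref{eq:gron}) holds with $H$ in
place of $|E|^2$ and $A=1+3/4N_c$. As $H(E)\ge|E|^2$, this proves
(\ref{eq:low}).

At larger $n$ rare coherent fluctuations of the noise become important. Without
colour, eq.~(\ref{eq:sde}) would be a wave equation in light cone coordinates
with a white noise potential. The logarithm of its $n$th moment is known to
grow as $n^{3/2}$~\cite{wave}. A lower bound can be obtained by shifting the
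noise and using H\"older's inequality, a method applied to the scalar equation
in ref.~\cite{bcw}. Two new difficulties arise here: a commutator with a fixed
colour vector merely rotates the field, and the flux randomizes its
orientation. We overcome the first with a shift which is antisymmetric in the
vector indices, and the second by making the shift in the frame
(\ref{eq:frame}) with $\tau_0=Y$.

Give $dB^3_{21}$ the mean $v\,dY$ and $dB^3_{12}$ the mean $-v\,dY$, where
$v(Y,\tau)\ge0$ and the colours $1,2,3$ span the usual $SU(2)$ subgroup. Let
$f(Y,\tau)$ be the expectation of $(E^1_1+E^2_2)/\sqrt2$ after the shift,
restricted to the event that this component is initially positive. Its initial
value is a constant $f_0>0$. H\"older's inequality, applied to the Gaussian
density of the shift, gives
\begin{equation}
f\le M_n^{1/n}\exp\Big(\frac{2N_c}{n-1}\int_0^Y\!\!\int_0^\tau v^2\Big).
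\label{eq:holder}
\end{equation}

The shift is traceless, so the average of (\ref{eq:frame}) is a closed equation:
\[
\partial_Y\partial_\tau f=vf+\tfrac12\theta(Y-\tau)f
-\tfrac12|\tau-Y|\,\partial_\tau f .
\]
For $v=0$ it integrates to $\partial_Yf=-\frac12(Y-\tau)f$ in the region
$\tau<Y$, while for $\tau>Y$ it damps $\partial_\tau f$ at the rate
$\frac12(\tau-Y)$. The Green function from $(Y',\tau')$ to a point with $Y>Y'$
and $\tau>\tau'$ is thus
\[
\exp\Big(-\frac12\int_{Y'}^YdY''\,
\big[(\tau'-Y'')_++(Y''-\tau)_+\big]\Big).
\]
If both points lie in the strip $|\tau-Y|\le w$ this is at least $e^{-w^2/2}$,
however far apart they are. The flux therefore costs only a fixed factor at
each interaction.

We compensate for this factor by choosing\footnote{This profile maximizes the
binding energy at fixed $\int v_0^2$~\cite{keller}.}
\[
v=e^{w^2/2}v_0,\qquad
v_0=\frac{2k^2\,\theta(w-|\tau-Y|)}{\cosh^2k(\tau-Y)},\qquad w=L/k,\quad L\ge1.
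\]
In the strip we then have $f\ge e^{-w^2/2}f_0+\int_0^Y\!\int_0^\tau v_0f$. Let
$\chi>0$ be the ground state of $\chi''+v_0\chi=k'^2\chi$. The trial function
$1/\cosh k(\tau-Y)$ shows that $k'^2\ge k^2(1-8e^{-4L})$. The function
$G=e^{k'(Y+\tau)}\chi(\tau-Y)$ solves $\partial_Y\partial_\tau G=v_0G$ and is
bounded on both axes, so $G\le{\rm const}+\int_0^Y\!\int_0^\tau v_0G$. By
iteration, $f$ exceeds a positive multiple of $G$ throughout the strip.

Now set $\tau=Y$ in (\ref{eq:holder}), and use
$\int\!\!\int v^2\le\frac{16}3k^3e^{w^2}Y$. With the choice
$k^2=(n-1)/16N_c$ we obtain
\begin{equation}
\sqrt{\lambda_n}\ge nk\Big[\sqrt{1-8e^{-4L}}-\tfrac13e^{L^2/k^2}\Big].
\label{eq:lower}
\end{equation}
For $n>32N_c$ we have $k^2\ge2$, and $L=1$ gives
$\sqrt{\lambda_n}\ge0.5292\,n$, which implies (\ref{eq:high}). For
$k\to\infty$ we take $L=\sqrt k$. The bracket then tends to $\frac23$, which
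proves the lower bound in (\ref{eq:cubic}).

The upper bound (\ref{eq:all}) already grows as $n^3$, but with coefficient
$\frac18$. To reduce it to $\frac1{24}$ we use an energy norm. Since $E$ is not
differentiable in $\tau$, we first smooth it over a length $\ell$. Define
$\bar E$, $u$ and ${\cal N}$ by
\[
E=\bar E+\ell u,\qquad u=\partial_\tau\bar E,\qquad
{\cal N}=\int_0^\infty d\tau\,e^{-\tau}|u|^2,
\]
with $\bar E=0$ for $\tau\le0$. We estimate the drift and the variance of
${\cal N}$ in turn.

As a quadratic form in $e(\tau_1)$ and $e(\tau_2)$, ${\cal N}$ has a kernel
proportional to $K_\ell=e^{-\max(\tau_1,\tau_2)-s/\ell}$, with
$s=|\tau_1-\tau_2|$. The kernel of $\int e^{-\tau}|E|^2$ is $K_\infty$. Rules
(a), (b) and (c) turn $K_\ell$ into
\[
K_\infty+\tfrac12\ell\,(K_\infty-K_\ell)-\tfrac12sK_\ell .
\]
Apart from a factor $e^{-(\tau_1+\tau_2)/2}$, $K_\ell$ equals $e^{-ms}$ with
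$m=\frac12+\frac1\ell$, whose Fourier transform is $2m/(m^2+\eta^2)$. Comparing
transforms, we find that $K_\infty\le2mK_\ell$ and $-sK_\ell\le K_\ell/m$ as
quadratic forms. The drift of ${\cal N}$ is thus at most
$(3+2/\ell){\cal N}$.

The fluctuating part of $d{\cal N}$ is that of $2\int p\cdot de$, where
\[
p(\tau)=\int_0^\infty\frac{ds}{\ell}\,e^{-s/\ell}\,e^{-\tau-s}u(\tau+s).
\]
We have $e=u+\ell u'$ and $p-\ell p'=e^{-\tau}u$, so an integration by parts
gives $\int_\tau^\infty[e_\rho,p_\rho]=-\ell[u_\rho,p_\rho](\tau)$. By
(\ref{eq:sde}) the fluctuating part is then
$2\int dB_{\mu\nu}\cdot J_{\mu\nu}$, with
\begin{equation}
J_{\mu\nu}=[\bar E_\nu,p_\mu]
+\ell\big([u_\nu,p_\mu]-\delta_{\mu\nu}[u_\rho,p_\rho]\big).
\label{eq:J}
\end{equation}
Its variance is $(2/N_c)\|J\|^2$, where
$\|J\|^2=\int d\tau\sum|J_{\mu\nu}|^2$.

The Schwarz inequality gives $|p|^2\le e^{-\tau}{\cal N}/2\ell$. By the
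isometry in (\ref{eq:mart}), the second term of (\ref{eq:J}) therefore has norm
at most $\sqrt\ell\,{\cal N}$. Likewise
$|\bar E(\tau)-\bar E(\tau-s)|^2\le se^\tau{\cal N}$. Inserting the integral for
$p$ in the first term, and using the triangle inequality, we get
\[
\|J\|\le\|e^{-\tau}[\bar E_\nu,u_\mu]\|+2\sqrt\ell\,{\cal N}.
\]
To bound the main term, let $r=|\bar E|$, and let
$b(\tau)=\int_0^\tau e^{-\tau'}r'^2d\tau'$ be the radial part of the energy.
Then $r^2\le e^\tau b(\tau)$, and with $b_\infty=b(\infty)$
eq.~(\ref{eq:comm}) yields
\begin{align}
\|e^{-\tau}[\bar E_\nu,u_\mu]\|^2
&\le\int d\tau\,e^{-\tau}b(\tau)
\big[(|u|^2-r'^2)+\tfrac12r'^2\big]\nonumber\\
&\le b_\infty({\cal N}-b_\infty)+\tfrac14b_\infty^2\le\tfrac13{\cal N}^2 .
\end{align}

It\^o's formula now gives
$\vev{{\cal N}^{n/2}}^{2/n}\le{\rm const}\cdot e^{A'Y}$, where
\begin{equation}
A'=3+\frac2\ell+\frac{n-2}{2N_c}\Big(\frac1{\sqrt3}+2\sqrt\ell\Big)^2 .
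\end{equation}
The inequality $K_\infty\le2mK_\ell$ bounds $\int_0^\tau|E|^2$ by a multiple of
$e^\tau{\cal N}$. The first inequality of (\ref{eq:gron}) then shows that
$M_n^{2/n}\le{\rm const}\cdot e^{A'Y+\tau}$. Since $M_n$ depends only on
$Y\tau$ we may take $\tau=A'Y$, and so $\lambda_n\le A'n^2/4$. The choice
$\ell=(N_c/n)^{2/3}$ completes the proof of (\ref{eq:cubic}).

These bounds exclude the pomeron formula (\ref{eq:lls}) from both sides. At
fixed $N_c$ its quartic growth eventually violates (\ref{eq:all}). For
$N_c\ll n\ll N_c^2$, where its correction term is small and it might appear
safe, it falls short of (\ref{eq:cubic}) by a factor of order $n/N_c$.
Moreover, when $N_c\to\infty$ at fixed $n/N_c$, the ratio $4\lambda_n/n^2$
tends to one for $n/N_c\le1/16$, but stays above $1.12$ for $n/N_c>32$. It
therefore cannot tend to an analytic function of $n/N_c$. The configuration
which overtakes the independent ladders in (\ref{eq:lower}) is a coherent field
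in a single $SU(2)$ subgroup.

In conclusion, each twist has its own double scaling slope. At twist four it is
$2.009$ times that of the leading twist, so the four gluon contribution to
$C_{HT}$ behaves asymptotically as $\exp(2.018\,\gamma\sigma)$. Here the
completed equation supports the earlier estimates, since the shift in $\delta$
is far too small to measure. At high twist it changes them qualitatively: the
slope $2\gamma\sqrt{\lambda_n}$ lies asymptotically between $2/3$ and
$\sqrt{2/3}$ times $n^{3/2}/\sqrt{\beta_0}$, which no sum of powers of the gluon
distribution can reproduce. We have not determined the exact constant, nor the
precise location of the transition. The size of these terms in $F_2$ also
depends on nonperturbative matrix elements and on mixing with operators of
fewer gluons~\cite{bb}, which can suppress them at large $N_c$~\cite{ms}.
Whether they are visible in the data is a question for a fit, which we have not
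attempted.

\end{document}
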